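\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\card}[1]{\left| #1 \right|}

\title{The second Betti number of flag complexes\\ without induced four-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{square-free} if it has no induced cycle of length four. The clique complexes of such graphs, known as flag-no-square complexes, correspond to hyperbolic right-angled Coxeter groups and to quadratic square-free monomial ideals with linear syzygies.

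Adiprasito, Nevo and Tancer raised the problem of how large the Betti numbers of such a complex on $n$ vertices can be, and used projective planes to give a lower bound of order $n^{3/2}$. We solve this problem in degree two, the first degree in which a simple double count does not give the answer: the maximum second Betti number is $\Theta(n^{7/4})$. We also obtain square-free graphs with $\Omega(n^{7/4})$ maximal cliques.

The upper bound comes from a weighted count of non-adjacent pairs, which remains effective in the presence of large cliques. The lower bound is attained by the commuting graphs of involutions in the Ree groups.
\end{abstract}

\section{Introduction} \label{sec:intro}

Forbidding the four-cycle as a subgraph is one of the oldest restrictions in extremal graph theory. Forbidding it only as an \emph{induced} subgraph is much weaker, since the graph may then contain arbitrarily large cliques, and counting edges is no longer of interest. We call a graph with no induced four-cycle \emph{square-free}. For these graphs it is natural to measure complexity by the number of maximal cliques, or by the homology of the \emph{clique complex} $\Cl(G)$, whose faces are the cliques of $G$.

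The clique complexes of square-free graphs have been studied extensively in geometric group theory and commutative algebra. Januszkiewicz and \'Swi\k{a}tkowski~\cite{js} showed that they can have homology in arbitrarily high degree, thereby constructing hyperbolic Coxeter groups of large dimension. Constantinescu, Kahle and Varbaro~\cite{ckv} investigated how many vertices this requires. In this paper we ask how much homology there can be in a given degree.

We state our main result in Section~\ref{subsec-betti} and describe the extremal graphs in Section~\ref{subsec-cliques}, in each case after reviewing what was known. An algebraic reformulation is given in Section~\ref{subsec-ideals}.

Throughout, we fix a field $\bF$ and write $b_k(G) = \dim \widetilde{H}_k(\Cl(G);\bF)$ for the $k$th reduced Betti number. None of our bounds depends on $\bF$.

\subsection{Betti numbers} \label{subsec-betti}

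Adamaszek~\cite{ada} proved that the Betti numbers of the clique complex of an $n$-vertex graph sum to at most $4^{n/5}$. Adiprasito, Nevo and Tancer~\cite{ant} asked how this changes when an induced subgraph is forbidden, and singled out the four-cycle as a case of particular interest. They showed that for square-free graphs the largest possible sum lies between $\Omega(n^{3/2})$ and $n^{O(\log n)}$.

Let $B_k(n)$ be the maximum of $b_k(G)$ over all square-free graphs $G$ on $n$ vertices. Clearly $B_0(n) = n-1$. The lower bound in~\cite{ant} comes from the incidence graph of a projective plane, whose homology lies in degree one. A short double count, which we recall in Section~\ref{sec-meth}, shows that this example is optimal in that degree, so $B_1(n) = \Theta(n^{3/2})$. We determine the order of $B_2(n)$.

\begin{theorem} \label{thm-main}
We have $B_2(n) = \Theta(n^{7/4})$. More precisely, $B_2(n) \le 150 n^{7/4}$ for every $n$, and $B_2(n) \ge \left( \frac{1}{21} - o(1) \right) n^{7/4}$ along an infinite sequence of values of $n$.
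\end{theorem}

In particular, the total Betti number can be polynomially larger than in the example of Adiprasito, Nevo and Tancer.

For graphs of bounded clique number, an upper bound of this order follows from the work of Fox, Roughgarden, Seshadhri, Wei and Wein~\cite{frsww}, who showed that such graphs have $O(n^{7/4})$ triangles if their non-adjacent pairs have boundedly many common neighbours. Without a bound on the clique number, a square-free graph may have $\Theta(n^3)$ triangles and all degrees linear in $n$. Dealing with such graphs is the main task in the proof of the upper bound.

\subsection{Maximal cliques} \label{subsec-cliques}

Farber~\cite{far} proved that a square-free graph on $n$ vertices has $O(n^2)$ maximal cliques. Eschen, Ho\`ang, Spinrad and Sritharan~\cite{ehss} showed that the maximum is $\Theta(n^{3/2})$ if one also forbids an induced copy of $K_4$ minus an edge, with projective planes again being extremal. We are not aware of any earlier square-free graphs with more than $O(n^{3/2})$ maximal cliques. The graphs behind Theorem~\ref{thm-main} have many more.

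For $q$ an odd power of $3$, let $\Gamma_q$ be the graph whose vertices are the involutions of the Ree group ${}^2G_2(q)$, with two distinct involutions adjacent if they commute.

\begin{theorem} \label{thm-ree}
Let $q \ge 27$ be an odd power of $3$. Then $\Gamma_q$ is a square-free graph on $n = q^2(q^2-q+1)$ vertices. It has exactly $\frac{1}{168} n q (q^2-1) = \left( \frac{1}{168} + o(1) \right) n^{7/4}$ maximal cliques, each with seven vertices, and
\[ b_2(\Gamma_q) \ge \frac{n q (q-1)(q-6)}{21} = \left( \frac{1}{21} + o(1) \right) n^{7/4}. \]
\end{theorem}

The complex $\Cl(\Gamma_q)$ is homotopy equivalent to Quillen's poset~\cite{qui} of elementary abelian $2$-subgroups of the Ree group. The homology of such posets is well studied; see, for instance, Piterman~\cite{pit} for the exceptional groups of Lie type. The observation we add is that $\Gamma_q$ has no induced four-cycle.

\subsection{Monomial ideals} \label{subsec-ideals}

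Given a graph $G$ on $[n]$, let $I_G \subset S = \bF[x_1, \hdots, x_n]$ be generated by the monomials $x_u x_w$, where $uw$ ranges over the non-edges of $G$. Eisenbud, Green, Hulek and Popescu~\cite{eghp} showed that $I_G$ has linear first syzygies if and only if $G$ is square-free. By Hochster's formula~\cite[Corollary 5.12]{ms}, the graded Betti number $\beta_{n-3,n}(S/I_G)$ equals $b_2(G)$. Theorem~\ref{thm-main} can therefore be restated as follows.

\begin{cor}
Among ideals $I \subset \bF[x_1, \hdots, x_n]$ that are generated by square-free quadratic monomials and have linear first syzygies, the maximum of $\beta_{n-3,n}(S/I)$ is $\Theta(n^{7/4})$.
\end{cor}

\medskip

Section~\ref{sec-meth} introduces the tools for the upper bound and illustrates them on the first Betti number. The central estimate, which concerns vertices with disconnected neighbourhoods, is proved in Section~\ref{sec-cut}, and the upper bound is deduced from it in Section~\ref{sec-upper}. Section~\ref{sec-ree} treats the Ree groups and completes the proof of Theorem~\ref{thm-main}. We close with some open problems in Section~\ref{sec-cr}.

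For a vertex $x$ of a graph $G$, we write $N(x)$ for its neighbourhood, $N[x] = N(x) \cup \{x\}$ and $d(x) = \card{N(x)}$. We denote by $G_x$ the subgraph induced by $N(x)$. A \emph{non-adjacent pair} is an ordered pair $(u,w)$ of distinct non-adjacent vertices, and for such a pair we set $K(u,w) = N(u) \cap N(w)$. A graph is square-free precisely when every $K(u,w)$ is a clique, possibly empty. Induced subgraphs of square-free graphs are square-free.

\section{The general method} \label{sec-meth}

We bound Betti numbers by deleting vertices one at a time, paying at each step for the homology of a neighbourhood. If there were always a vertex of degree $O(\sqrt{n})$, then its neighbourhood would have first Betti number $O(n^{3/4})$, and the bound $O(n^{7/4})$ would follow. As there need not be such a vertex, we measure neighbourhoods by a different quantity, which takes the place of the square of the number of vertices.

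\subsection{Deleting a vertex} \label{sec-meth-del}

The following inequality is standard; see, for example, \cite{ada}.

\begin{lemma} \label{lem-mv}
For every graph $G$, vertex $x$ and integer $k \ge 1$, we have $b_k(G) \le b_k(G-x) + b_{k-1}(G_x)$.
\end{lemma}

\begin{proof}
The complex $\Cl(G)$ is the union of $\Cl(G-x)$ and a cone with apex $x$, and these two intersect in $\Cl(G_x)$. Apply the Mayer--Vietoris sequence.
\end{proof}

We write $s(x) = b_0(G_x)$. Thus $s(x)$ is one less than the number of components of $G_x$, unless $x$ is isolated, in which case $s(x) = 0$.

\subsection{Weighted pairs} \label{sec-meth-pairs}

A non-adjacent pair determines a clique, namely its common neighbourhood. This simple way of naming cliques by pairs underlies the counting arguments of~\cite{far}, \cite{ckv} and~\cite{frsww}. To allow for the clique being large, we give the non-adjacent pair $(u,w)$ the \emph{weight} $1/(1 + \card{K(u,w)})$, and define
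\[ \Psi(G) = \sum_{(u,w)} \frac{1}{1 + \card{K(u,w)}}, \]
where the sum is over all non-adjacent pairs of $G$. These weights behave well both when we pass to a neighbourhood and when we delete a vertex.

\begin{lemma} \label{lem-psi}
If $G$ is a square-free graph on $n \ge 1$ vertices, then
\[ \sum_{x} \Psi(G_x) \le n(n-1) \qquad \textrm{and} \qquad \sum_x \Psi(G-x) \le (n-1) \Psi(G). \]
\end{lemma}

\begin{proof}
Fix a non-adjacent pair $(u,w)$, and let $K = K(u,w)$ and $j = \card{K}$. The pair lies in $G_x$ exactly when $x \in K$. Since $K$ is a clique, its common neighbourhood in $G_x$ is then $K \setminus \{x\}$, and its weight there is $1/j$. Hence the pair contributes at most $1$ to the first sum.

In $G - x$, the pair has weight $1/j$ if $x \in K$, and weight $1/(j+1)$ if $x \notin K \cup \{u,w\}$. Its contribution to the second sum is therefore at most $1 + \frac{n-2-j}{j+1} = \frac{n-1}{j+1}$.
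\end{proof}

The next lemma shows that a disconnected neighbourhood produces pairs of large weight.

\begin{lemma} \label{lem-local}
Let $G$ be a square-free graph.
\begin{enumerate}[(a)]
\item If $u$ and $w$ lie in different components of $G_y$, then $K(u,w) = \{y\}$.
\item If $h \neq y$, then $N[h]$ meets at most one component of $G_y$.
\item We have $\sum_y s(y)^2 \le \sum_y d(y) s(y) \le 2 \Psi(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the set $K(u,w)$ is a clique containing $y$. Any other member of it would lie in $N(y)$, and would connect $u$ to $w$ in $G_y$.

For (b), if $h \in N(y)$, then $N[h] \cap N(y)$ lies in the component of $h$. Otherwise $N[h] \cap N(y) = K(y,h)$ is a clique, and so lies in a single component.

For (c), the first inequality holds as $s(y) \le d(y)$. There are at least $d(y)s(y)$ ordered pairs of vertices from different components of $G_y$. By (a), each of these pairs has weight $1/2$, and arises from only one vertex $y$.
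\end{proof}

These lemmas already handle the first Betti number. Since $\Psi(G) \le n^2$, Lemma~\ref{lem-local}(c) provides a vertex $x$ with $s(x) \le \sqrt{2n}$. Deleting it and applying Lemma~\ref{lem-mv} inductively, we obtain $B_1(n) = O(n^{3/2})$.

For the second Betti number we need a stronger form of this bound. By Lemma~\ref{lem-psi}, some neighbourhood satisfies $\Psi(G_x) < n$, however many vertices it has. It therefore suffices to show that $b_1 = O(\Psi^{3/4})$ for all square-free graphs. This is the aim of the next two sections.

\section{Disconnected neighbourhoods} \label{sec-cut}

In this section $G$ is a fixed square-free graph, and $\Psi = \Psi(G)$. We shall prove the following estimate.

\begin{prop} \label{prop-cut}
We have $\sum_y s(y) \le 195 \Psi^{3/4}$.
\end{prop}

Lemma~\ref{lem-local}(c) takes care of the vertices with $s(y) > \Psi^{1/4}$, so the issue is to show that there are not too many vertices for which $s(y)$ is small but positive. To do so, we need a second source of pairs of large weight. The lemma below finds them from any well-spread distribution on vertices of small degree.

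\begin{lemma} \label{lem-measure}
Let $\nu$ be a probability distribution on $V(G)$ such that
\[ \max_v \nu(v) \le \frac{1}{M}, \qquad \max_h \nu(N(h)) \le \beta \qquad \textrm{and} \qquad \sum_v \nu(v) d(v) \le D. \]
If two independent samples from $\nu$ form a non-adjacent pair with probability at least $1/2$, then $M^2 \le 4(1 + \beta D) \Psi$.
\end{lemma}

\begin{proof}
Let $u$ and $w$ be the two samples, let $\cE$ be the event that they form a non-adjacent pair, and let $X = 1 + \card{N(u) \cap N(w)}$. Each ordered pair is sampled with probability at most $M^{-2}$, and so $\bE[\mathbf{1}_{\cE}/X] \le \Psi/M^2$. Moreover,
\[ \bE[X] = 1 + \sum_h \nu(N(h))^2 \le 1 + \beta \sum_h \nu(N(h)) = 1 + \beta \sum_v \nu(v) d(v) \le 1 + \beta D. \]
By the Cauchy--Schwarz inequality, $\frac14 \le \bP(\cE)^2 \le \bE[\mathbf{1}_{\cE}/X] \cdot \bE[X]$, and the claim follows.
\end{proof}

We apply this either to the vertices $y$ with disconnected neighbourhoods, or to representatives of the components of these neighbourhoods. If the representatives are mostly different from one another, then they are well spread. If they often coincide, then no vertex can be adjacent to many of the vertices $y$.

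\begin{lemma} \label{lem-tail}
For every integer $c \ge 1$, at most $37 \Psi^{7/10} c^{-4/5}$ vertices $y$ satisfy $s(y) \ge c$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of these vertices and $m = \card{Y}$, where we may assume $m > 0$. Define $\lambda$ by
\[ \Psi = \tfrac12 \lambda m c^2. \]
By Lemma~\ref{lem-local}(c), we have $\sum_{y \in Y} d(y) \le \lambda c m$. Since $d(y) > c$ for every $y \in Y$, this gives $\lambda > 1$. It also shows that the set $Y_1 = \{ y \in Y : d(y) \le 2 \lambda c \}$ has size at least $m/2$.

It suffices to prove that $m \le 2^{15} \lambda^{7/3} c^2$. Indeed, substituting $\lambda = 2\Psi/(mc^2)$ turns this into $m^{10/3} \le 2^{52/3} \Psi^{7/3} c^{-8/3}$, and $2^{26/5} < 37$. We therefore suppose for a contradiction that
\begin{equation} \label{eqn-large}
m > 2^{15} \lambda^{7/3} c^2.
\end{equation}

We first record what Lemma~\ref{lem-measure} says about subsets of $Y_1$. Let $Y' \subseteq Y_1$ have size at least $m/8$, and suppose that $\card{N(h) \cap Y'} \le B$ for every vertex $h$. Two independent uniformly random elements of $Y'$ are equal or adjacent with probability at most $(2 \lambda c + 1)/\card{Y'} \le 24 \lambda c/m$, which is less than $1/2$ by~\eqref{eqn-large}. We may thus apply the lemma with $M = m/8$, $\beta = 8B/m$ and $D = 2 \lambda c$, obtaining
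\begin{equation} \label{eqn-subset}
m \le 128 \lambda c^2 \left( 1 + \frac{16 \lambda c B}{m} \right).
\end{equation}
If $c \le 15$, we take $Y' = Y_1$ and $B = m$. This gives $m \le 128 \cdot 241 \lambda^2 c^2$, contradicting~\eqref{eqn-large}. From now on we assume $c \ge 16$.

Let $r = \lceil c/2 \rceil$. For $y \in Y_1$, the graph $G_y$ has at least $c+1$ components and at most $2 \lambda c$ vertices, so fewer than $c/2$ of its components have more than $4 \lambda$ vertices. Choose $r$ components with at most $4 \lambda$ vertices each, and let $R(y)$ consist of one vertex from each of them. We call $(y,z)$ a \emph{pointer to $z$} if $y \in Y_1$ and $z \in R(y)$. The number of pointers is $F = r \card{Y_1} \ge cm/4$.

We next bound the degrees of the vertices pointed to. Let $(y,z)$ be a pointer, and let $C$ be the component of $z$ in $G_y$. Then $z$ has at most $\card{C} \le 4 \lambda$ neighbours in $N[y]$. If $h$ is any other neighbour of $z$, then $(y,h)$ is a non-adjacent pair with $z \in K(y,h)$. By Lemma~\ref{lem-local}(b), we have $K(y,h) \subseteq C$. Hence the pair $(y,h)$ determines $z$, and has weight at least $1/(1+4\lambda) \ge 1/(5\lambda)$. Summing over all pointers, and using $\Psi \le 2 \lambda c F$, we find
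\begin{equation} \label{eqn-degrees}
\sum_{(y,z)} d(z) \le 4 \lambda F + 5 \lambda \Psi \le \left( 4 \lambda + 10 \lambda^2 c \right) F \le 11 \lambda^2 c F.
\end{equation}

Set $P = 40 \lambda^{3/2} m^{1/2} c$, and call a vertex \emph{popular} if there are more than $F/P$ pointers to it. There are at most $P$ popular vertices. We distinguish two cases.

\medskip

\noindent \emph{Case 1: at least half of the pointers point to unpopular vertices.}
Choose one of these pointers $(y,z)$ uniformly at random, and let $\nu$ be the distribution of $z$. Then $\nu(v) \le 2/P$ for every $v$, and~\eqref{eqn-degrees} gives $\sum_v \nu(v) d(v) \le 22 \lambda^2 c$.

Given a vertex $h$, Lemma~\ref{lem-local}(b) shows that for each $y \neq h$ there is at most one pointer $(y,z)$ with $z \in N[h]$. There are at most $r$ pointers with $y = h$. Therefore
\[ \nu(N[h]) \le \frac{2 \left( \card{Y_1} + r \right)}{F} = \frac{2}{r} + \frac{2}{\card{Y_1}} \le \frac{4}{c} + \frac{4}{m} \le \frac{8}{c} \le \frac12. \]
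In particular, two independent samples from $\nu$ form a non-adjacent pair with probability at least $1/2$. Lemma~\ref{lem-measure}, with $M = P/2$, $\beta = 8/c$ and $D = 22 \lambda^2 c$, now yields
\[ P^2 \le 16 \left( 1 + 176 \lambda^2 \right) \Psi \le 1416 \lambda^3 m c^2. \]
This is impossible, since $P^2 = 1600 \lambda^3 m c^2$.

\medskip

\noindent \emph{Case 2: more than half of the pointers point to popular vertices.}
Let $Y'$ be the set of $y \in Y_1$ for which $R(y)$ contains at least $r/4$ popular vertices. Then $F/2 \le r \card{Y'} + F/4$, and so $\card{Y'} \ge \card{Y_1}/4 \ge m/8$.

Fix a vertex $h$. For each $y \in N(h) \cap Y'$, at least $r/4 - 1 \ge c/16$ popular vertices $z \in R(y)$ lie in components of $G_y$ that do not contain $h$. By Lemma~\ref{lem-local}(a), each such $z$ satisfies $K(h,z) = \{y\}$, so different choices of $y$ give different vertices $z$. It follows that $\card{N(h) \cap Y'} \le 16P/c$. Taking $B = 16P/c$ in~\eqref{eqn-subset}, we obtain
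\[ m \le 128 \lambda c^2 + 40 \cdot 2^{15} \lambda^{7/2} c^3 m^{-1/2}. \]
By~\eqref{eqn-large}, the first term on the right is less than $m/256$, and the second is less than $40 \cdot 2^{-15/2} m < m/4$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-cut}]
If $\Psi = 0$, then every $s(y)$ vanishes by Lemma~\ref{lem-local}(c). Otherwise, set $t = \Psi^{1/4}$. By the same lemma, the vertices with $s(y) > t$ contribute at most $\sum_y s(y)^2/t \le 2 \Psi^{3/4}$ to the sum. By Lemma~\ref{lem-tail}, the remaining vertices contribute at most
\[ \sum_{1 \le c \le t} \card{\{ y : s(y) \ge c \}} \le 37 \Psi^{7/10} \sum_{1 \le c \le t} c^{-4/5} \le 185 \Psi^{7/10} t^{1/5} = 185 \Psi^{3/4}. \qedhere \]
\end{proof}

\section{The upper bound} \label{sec-upper}

We now convert Proposition~\ref{prop-cut} into a bound on the first Betti number. Some care is needed, since deleting a vertex can increase $\Psi$. We therefore average over the choice of the deleted vertex.

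\begin{prop} \label{prop-b1}
Every square-free graph $G$ satisfies $b_1(G) \le 260 \Psi(G)^{3/4}$.
\end{prop}

\begin{proof}
We use induction on the number $n$ of vertices, the case $n = 0$ being trivial. Let $\Psi = \Psi(G)$. Averaging Lemma~\ref{lem-mv} over all vertices, and then applying the induction hypothesis and Proposition~\ref{prop-cut}, we have
\[ b_1(G) \le \frac1n \sum_x \left( b_1(G-x) + s(x) \right) \le \frac{260}{n} \sum_x \Psi(G-x)^{3/4} + \frac{195}{n} \Psi^{3/4}. \]
By concavity and Lemma~\ref{lem-psi},
\[ \frac1n \sum_x \Psi(G-x)^{3/4} \le \left( 1 - \frac1n \right)^{3/4} \Psi^{3/4} \le \left( 1 - \frac{3}{4n} \right) \Psi^{3/4}. \]
Since $260 \cdot \frac34 = 195$, the proposition follows.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm-main}]
Let $G$ be a square-free graph on $n \ge 1$ vertices. By Lemma~\ref{lem-psi}, there is a vertex $x$ with $\Psi(G_x) \le n-1$. As $G_x$ is square-free, Lemma~\ref{lem-mv} and Proposition~\ref{prop-b1} give $b_2(G) \le b_2(G-x) + 260(n-1)^{3/4}$. Hence
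\[ B_2(n) \le 260 \sum_{i=0}^{n-1} i^{3/4} \le \frac{1040}{7} n^{7/4} \le 150 n^{7/4}. \qedhere \]
\end{proof}

\section{Ree groups} \label{sec-ree}

In this section we prove Theorem~\ref{thm-ree} and deduce the lower bound in Theorem~\ref{thm-main}. Write $R(q) = {}^2G_2(q)$, where $q$ is an odd power of $3$, and note that $q \equiv 3 \pmod 8$. The smallest of these groups, $R(3)$, contains $\PSL_2(8)$ as a normal subgroup of index $3$. For the others we use the following description. Part (i) can be found in Ward~\cite{ward}, and part (ii) is due to Kleidman~\cite[Theorem C]{kle}.

\begin{theorem}[Ward, Kleidman] \label{thm-facts}
Let $q \ge 27$ be an odd power of $3$.
\begin{enumerate}[(i)]
\item The group $R(q)$ is simple of order $q^3(q^3+1)(q-1)$, and its Sylow $2$-subgroups are elementary abelian of order $8$. All its involutions are conjugate, and the centraliser of an involution $t$ is isomorphic to $\langle t \rangle \times \PSL_2(q)$.
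\item Every maximal subgroup of $R(q)$ is one of the following:
\begin{enumerate}[(a)]
\item a group of order $q^3(q-1)$ or $6 \left( q \pm \sqrt{3q} + 1 \right)$;
\item a copy of $C_2 \times \PSL_2(q)$;
\item a group with a normal subgroup $C_2^2 \times D$ of index $3$, where $D$ is dihedral of order $(q+1)/2$;
\item a copy of $R(q_0)$, where $q = q_0^p$ for a prime $p$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We also need two classical facts about $\PSL_2$; see~\cite[Section II.8]{hup}. In $\PSL_2(q')$, for any prime power $q' \ge 4$, the centraliser of a non-identity element of odd order is abelian. For $q \equiv 3 \pmod 4$, the group $\PSL_2(q)$ has a single class of involutions, whose centralisers are dihedral of order $q+1$.

\begin{prop} \label{prop-squarefree}
For every odd power $q$ of $3$, the graph $\Gamma_q$ is square-free.
\end{prop}

\begin{proof}
Take $q$ minimal such that $\Gamma_q$ has an induced four-cycle $x y x' y'$. Then $A = \langle x, x' \rangle$ and $A' = \langle y, y' \rangle$ are non-abelian dihedral groups that commute with each other. Let $H = AA'$, which is a solvable group generated by involutions. We note two properties of $H$.

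First, $H$ contains the subgroup $\langle x, y \rangle$ of order $4$. Second, the order of $xx'$ is at least $3$, and is not divisible by $4$, since the Sylow $2$-subgroups of $R(q)$ are elementary abelian. Thus $A$ contains a non-identity element of odd order, and the centraliser of this element in $H$ contains $A'$, and so is non-abelian.

The second property shows that $H$ is not a subgroup of $E \times L$, where $E$ is an elementary abelian $2$-group and $L$ is either dihedral or $\PSL_2(q')$ with $q' \ge 4$. Indeed, in such a product every non-identity element of odd order lies in $L$ and has an abelian centraliser.

If $q = 3$, then $H$, being generated by involutions, lies in $\PSL_2(8)$, which we have just excluded. Hence $q \ge 27$. As $R(q)$ is simple and non-abelian, $H$ lies in one of the maximal subgroups of Theorem~\ref{thm-facts}(ii). The orders in (a) are not divisible by $4$, so the first property rules out these groups. We have excluded (b). In case (c), the group $H$ lies in $C_2^2 \times D$, as it is generated by involutions, and this has also been excluded. Finally, (d) contradicts the minimality of $q$.
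\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ree}]
The graph is square-free by Proposition~\ref{prop-squarefree}. Let $N_i$ be the number of subgroups of $R(q)$ of order $2^i$, all of which are elementary abelian. By Theorem~\ref{thm-facts}(i), the number of vertices is
\[ n = N_1 = \frac{q^3(q^3+1)(q-1)}{q(q^2-1)} = q^2(q^2-q+1). \]
The group $\PSL_2(q)$ has $q(q-1)/2$ involutions. Each of them lies in $(q+1)/4$ subgroups isomorphic to $C_2^2$, so there are $q(q^2-1)/24$ such subgroups. The subgroups of $R(q)$ of order $4$ and $8$ that contain a given involution correspond, respectively, to the involutions and to the copies of $C_2^2$ in $\PSL_2(q)$. Therefore
\[ N_2 = \frac{n}{3} \cdot \frac{q(q-1)}{2} \qquad \textrm{and} \qquad N_3 = \frac{n}{7} \cdot \frac{q(q^2-1)}{24}. \]
A clique of $\Gamma_q$ generates a $2$-group. Hence the maximal cliques are exactly the sets of involutions of the Sylow $2$-subgroups. There are $N_3$ of these, each with seven elements.

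It remains to bound $b_2(\Gamma_q)$. Let $\cA$ be the poset of non-trivial $2$-subgroups of $R(q)$. Identifying a subgroup with its set of involutions, we regard $\cA$ as a subposet of the poset of non-empty faces of $\Cl(\Gamma_q)$. The map $\sigma \mapsto \langle \sigma \rangle$ is an order-preserving retraction onto $\cA$, and each $\sigma$ is contained in its image. By~\cite[1.3]{qui}, the complex $\Cl(\Gamma_q)$ is thus homotopy equivalent to the order complex of $\cA$.

This order complex is two-dimensional. It has $N_1 + N_2 + N_3$ vertices, $3N_2 + 14N_3$ edges and $21N_3$ triangles. Computing its reduced Euler characteristic gives
\[ b_0(\Gamma_q) - b_1(\Gamma_q) + b_2(\Gamma_q) = N_1 - 2N_2 + 8N_3 - 1. \]
Since $b_0(\Gamma_q) \le N_1 - 1$ and $b_1(\Gamma_q) \ge 0$, we conclude that
\[ b_2(\Gamma_q) \ge 8N_3 - 2N_2 = \frac{nq(q-1)(q-6)}{21}. \]
The asymptotic forms follow from $n = (1+o(1))q^4$.
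\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-main}]
Theorem~\ref{thm-ree} gives the stated bound whenever $n = q^2(q^2-q+1)$. The ratio of consecutive numbers of this form is bounded. Adding isolated vertices preserves both square-freeness and $b_2$, and so $B_2(n) = \Omega(n^{7/4})$ for all large $n$.
\end{proof}

\section{Concluding remarks} \label{sec-cr}

We have shown that the second Betti number of a flag-no-square complex on $n$ vertices is $O(n^{7/4})$, and that the Ree groups attain this order. Our upper bound concerns only this degree, and does not bound the total Betti number.

The exponents $1$, $3/2$ and $7/4$ for $k = 0, 1, 2$ suggest that $B_k(n) = O(n^{2-2^{-k}})$ for every fixed $k$. For graphs of bounded clique number this follows from the clique counts in~\cite{frsww}. Our argument does not iterate directly: summing $\Psi$ over all neighbourhoods removes the weights, and to go one degree higher one would have to bound $b_2$ in terms of $\Psi$ rather than $n$. We do not know whether the exponent $2 - 2^{-k}$ can be attained for any $k \ge 3$. The graphs $\Gamma_q$ have no homology in these degrees, so a new construction would be needed.

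For maximal cliques, the largest possible number in a square-free graph lies between the $\Omega(n^{7/4})$ of Theorem~\ref{thm-ree} and Farber's $O(n^2)$. It would be interesting to know whether the exponent $7/4$ can be exceeded.

Finally, we have made no effort to optimise the constant $150$, and we do not know whether $B_2(n)/n^{7/4}$ converges. Since $\Gamma_q$ has cliques with seven vertices, one may also ask whether the order $n^{7/4}$ can be reached by a two-dimensional complex, that is, by a square-free graph with no $K_4$.

\end{document}
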